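\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate,mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\operatorname{Id}}

\title{A short proof that the Langevin transport map is Lipschitz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short, self-contained proof of Shenfeld's theorem that the multiscale Bakry-\'Emery criterion makes the Langevin transport map Lipschitz. We evaluate the finite-time maps along an explicit path from the interacting field to the free field. One application of the chain rule then shows both that they transport the right measures and that they converge. No Fokker-Planck equation, ergodic theorem, or compactness argument is needed.
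\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Summary}
The multiscale Bakry-\'Emery criterion of Bauerschmidt \& Bodineau \cite{BB} is a lower bound on the Hessian of the effective potential along Polchinski's renormalization flow. Shenfeld \cite{S} proved that an interacting field which satisfies it is a Lipschitz image of the Gaussian free field under the Langevin transport map. Such a field therefore inherits many Gaussian functional inequalities.

The Langevin transport map is the limit of the inverses $T_t$ of a flow, so a proof has to establish four things:
\begin{enumerate}[(a)]
\item the flow exists for all times;
\item the maps $T_t$ are Lipschitz;
\item they transport the right measures;
\item they converge, and the limit transports the right measures.
\end{enumerate}
In \cite{S}, (b) is proved by a Jacobian estimate and the inverse function theorem, while (a), (c), and (d) are referred to the literature. We obtain all four by computing two derivatives. The first, that of the distance between two trajectories, is well known to give (b), and it also gives (a). The second is the simplification offered here. If $(X_t)$ is the natural differentiable path from the interacting field to an independent free field, then
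\[
\frac{d}{dt}T_t(X_t)=\nabla T_t(X_t)\big(\dot X_t-\EE[\dot X_t\mid X_t]\big).
\]
The right-hand side has conditional mean zero, which gives (c), and it is integrable in time, which gives (d).

\subsection*{Organization}
The remainder of Section \ref{sec:intro} fixes the setting and states the theorem. Section \ref{sec:LN} is the entire proof; beyond elementary probability, it uses only the local theory of ordinary differential equations. Section \ref{sec:SI} records where its ingredients come from.

\subsection{Models}
Let $A$ be a positive definite $n\times n$ matrix and let $\gamma$ be the centered Gaussian measure on $\R^n$ with covariance $A^{-1}$. A \emph{smooth model} is a probability measure
\[
\nu(d\varphi)=e^{-V_0(\varphi)}\gamma(d\varphi),\qquad V_0\in C^2(\R^n).
\]
We impose no growth or moment condition. The lattice field theories of \cite{S} are the case $\R^n=\R^{\Lambda_{\epsilon,L}}$ and $A=\epsilon^d(-\Delta^\epsilon+m)$, and we omit the cutoffs $\epsilon,L$ from the notation. Measures are identified with their Lebesgue densities, and $(\cdot,\cdot)$ and $|\cdot|$ are the Euclidean inner product and norm.

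\subsection{The Langevin transport map}
Let $p_t$ be the law at time $t$ of the Langevin dynamics of $\gamma$, started from the model:
\begin{equation}
\label{eq:Langevin}
d\Phi_t=-\tfrac12A\Phi_t\,dt+dB_t,\qquad \Phi_0\sim\nu.
\end{equation}
Consider the flow
\begin{equation}
\label{eq:flow}
\partial_tS_t(\varphi)=v_t(S_t(\varphi)),\qquad S_0=\Id,\qquad\text{where}\quad v_t:=-\frac12\nabla\log\frac{p_t}{\gamma}.
\end{equation}
Write $T_t:=S_t^{-1}$. The \emph{Langevin transport map} is $T:=\lim_{t\uparrow\infty}T_t$. That these definitions make sense is part of what we prove. Our clock runs at half the speed of the one in \cite{S}, so our $T_t$ is the map $T_{t/2}$ there, and $T$ is the same map.

\subsection*{Related literature}
The construction is due to Otto \& Villani \cite{OV} and Kim \& Milman \cite{KM}. For (a), (c), and (d), the proof in \cite{S} relies on the continuity equation \cite[Theorem 5.34]{V} and on the argument of Mikulincer \& Shenfeld \cite[Section 2]{MS}. The latter assumes a two-sided bound on $\nabla v_t$ up to $t=0$, and reaches the limit along a subsequence. It does so using the ergodicity of \eqref{eq:Langevin} and a lemma of Neeman \cite[Lemma 2.1]{N}, which rests on the compactness of couplings and a Lipschitz extension theorem. The shortest proof of (b) that we know is Neeman's two-point form of the Kim-Milman argument \cite[Section 3]{N}, and we adopt it in Lemma \ref{lem:flow}.

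When $A=\Id$ there are other treatments of the limit. Dai et al.\ \cite{D} change time to the unit interval and extend the vector field to the endpoint, under moment and convexity assumptions. Chewi, Eichinger \& Pooladian \cite{CEP} represent the limit by a differential equation, and use Fisher information estimates to construct it for targets with a finite second moment. For an exposition of the theorem in the context of renormalization, see \cite[Section 5]{BBD}.

\subsection{The multiscale Bakry-\'Emery criterion}
Set
\[
Q_t:=e^{-tA/2},\qquad C_t:=\int_0^tQ_s^2\,ds=A^{-1}(\Id-Q_t^2).
\]
These matrices commute with each other and with $A$. For $t>0$, let $g_t$ be the centered Gaussian density with covariance $C_t$. The effective potential $V_t$ is given by
\begin{equation}
\label{eq:Vt}
e^{-V_t(\varphi)}:=\int_{\R^n}e^{-V_0(\psi)}g_t(\psi-\varphi)\,d\psi .
\end{equation}

\begin{definition}
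\label{def:BE}
The model $\nu$ satisfies the \emph{multiscale Bakry-\'Emery criterion}, with real rates $(\dot\lambda_t)$ of either sign, if
\[
Q_t\nabla^2V_t(\varphi)Q_t\succeq\dot\lambda_t\Id\qquad\text{for all }t\ge0\text{ and }\varphi\in\R^n.
\]
We write $\lambda_t:=\int_0^t\dot\lambda_s\,ds$ for $t\in[0,\infty]$.
\end{definition}

\subsection{Results}

\begin{theorem*}[Shenfeld \cite{S}]
Let $\nu$ be a smooth model which satisfies the multiscale Bakry-\'Emery criterion with integrable rates. Then the Langevin transport map $T$ exists, pushes $\gamma$ forward to $\nu$, and is Lipschitz with constant $\exp\left(-\frac12\int_0^\infty\dot\lambda_t\,dt\right)$.
\end{theorem*}

Integrability of the rates only says that this constant is finite; see Remark \ref{rem:rates}.

\section{The Langevin transport map}
\label{sec:LN}

We work under the assumptions of the main theorem. Let $Y\sim\nu$ and $Z\sim\gamma$ be independent, and define
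\[
X_t:=Q_tY+(\Id-Q_t^2)^{1/2}Z .
\]
This path starts at $Y$ and tends to $Z$. Also $X_t\sim p_t$, because the solution of \eqref{eq:Langevin} is $Q_t\Phi_0$ plus an independent centered Gaussian with covariance $C_t$.

We will use the routine fact that $V_t$, $\nabla V_t$, and $\nabla^2V_t$ are jointly continuous on $[0,\infty)\times\R^n$, and that \eqref{eq:Vt} can be differentiated under the integral for $t>0$.\footnote{Since $C_t^{-1}\succ A$, the kernel $g_t(\psi-\varphi)$ and its derivatives are $O(\gamma(\psi))$, locally uniformly in $t>0$ and $\varphi$. This settles $t>0$. For $t\downarrow0$ and $|\varphi|\le R$, split $e^{-V_0}$ by a smooth cutoff into a compactly supported part, on which $g_t$ acts as an approximate identity, and a part supported in $\{|\psi|\ge2R\}$, where the kernel and its derivatives are uniformly $o(1)\gamma(\psi)$.}

\begin{lemma}
\label{lem:v}
The functions $v$ and $\nabla v$ are continuous on $[0,\infty)\times\R^n$, and, for $t>0$,
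\begin{enumerate}[\upshape(i)]
\item $\dot\lambda_t\Id\preceq2\nabla v_t\preceq t^{-1}\Id$,
\item $v_t(X_t)=\EE[\dot X_t\mid X_t]$.
\end{enumerate}
Moreover, $\EE\int_0^\infty|\dot X_t|\,dt<\infty$.
\end{lemma}

\begin{proof}
Since $A+Q_t^2C_t^{-1}=C_t^{-1}$, the product $\gamma(\psi)g_t(\varphi-Q_t\psi)$ is symmetric in $\psi$ and $\varphi$. The density of $(Y,X_t)$ at $(\psi,\varphi)$ is therefore $\gamma(\varphi)e^{-V_0(\psi)}g_t(\psi-Q_t\varphi)$. Integrating over $\psi$ gives $p_t(\varphi)=\gamma(\varphi)e^{-V_t(Q_t\varphi)}$, so $v$ and $\nabla v$ are continuous. Differentiating twice,
\begin{align}
2v_t(\varphi)&=Q_t\nabla V_t(Q_t\varphi)=Q_tC_t^{-1}\,\EE[Q_tX_t-Y\mid X_t=\varphi],\label{eq:grad}\\
2\nabla v_t(\varphi)&=Q_t\nabla^2V_t(Q_t\varphi)Q_t=Q_t^2C_t^{-1}-\Cov(Q_tC_t^{-1}Y\mid X_t=\varphi).\label{eq:hess}
\end{align}
Now (i) follows from \eqref{eq:hess}, the criterion, and $C_t\succeq tQ_t^2$. Item (ii) follows from \eqref{eq:grad} and
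\[
2\dot X_t=-AQ_tY+AQ_t^2(\Id-Q_t^2)^{-1/2}Z=Q_tC_t^{-1}(Q_tX_t-Y).
\]

As the rates are integrable, there is a $t>0$ with $A+\dot\lambda_t\Id\succ0$. By (i), $-\log p_t$ is then uniformly convex, so $X_t$, and with it $Y$, has a finite mean. In an orthonormal eigenbasis of $A$, each coordinate of each of the two summands of $X_t$ is monotone in $t$. Hence $\int_0^\infty|\dot X_t|\,dt\le\sum_i(|Y_i|+|Z_i|)$, which has a finite mean.
\end{proof}

Because $v$ and $\nabla v$ are continuous, the local theory of the equation $\dot\varphi_t=v_t(\varphi_t)$ applies \cite[Chapters II and V]{H}. There is a unique maximal solution through each point. It exists on all of $[0,\infty)$ unless it blows up at a finite time, and it is a $C^1$ function of the time, the initial time, and the initial point.

\begin{lemma}
\label{lem:flow}
Each $S_t$ is a bijection of $\R^n$. Its inverse $T_t(\varphi)$ is $C^1$ in $(t,\varphi)$ and $e^{-\lambda_t/2}$-Lipschitz in $\varphi$.
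\end{lemma}

\begin{proof}
For two distinct solutions $\varphi_t$ and $\psi_t$, Lemma \ref{lem:v}(i) gives
\[
\frac{\dot\lambda_t}{2}\le\frac{d}{dt}\log|\varphi_t-\psi_t|=\frac{\big(\varphi_t-\psi_t,\,v_t(\varphi_t)-v_t(\psi_t)\big)}{|\varphi_t-\psi_t|^2}\le\frac1{2t}.
\]
Thus no solution blows up at a finite time $\tau$, since it stays at a bounded distance from any solution defined near $\tau$. Here we use the upper bound if $t\uparrow\tau>0$, and the lower bound if $t\downarrow\tau\ge0$. So all solutions exist on $[0,\infty)$, and $T_t$ is the map $\varphi_t\mapsto\varphi_0$. Integrating the lower bound gives $|\varphi_0-\psi_0|\le e^{-\lambda_t/2}|\varphi_t-\psi_t|$.
\end{proof}

The next statement contains the main theorem.

\begin{theorem}
\label{thm:LN}
The map $T_t$ pushes $p_t$ forward to $\nu$. As $t\uparrow\infty$, it converges everywhere to an $e^{-\lambda_\infty/2}$-Lipschitz map $T$ which pushes $\gamma$ forward to $\nu$.
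\end{theorem}

\begin{proof}
Let $M_t:=T_t(X_t)$, so that $M_0=Y$, and let $K:=\sup_te^{-\lambda_t/2}<\infty$. Differentiating $T_t\circ S_t=\Id$ gives $\partial_tT_t=-(\nabla T_t)v_t$. By the chain rule and Lemma \ref{lem:v}(ii), for $t>0$,
\begin{equation}
\label{eq:key}
\dot M_t=\nabla T_t(X_t)\big(\dot X_t-\EE[\dot X_t\mid X_t]\big).
\end{equation}
It follows that
\[
\EE\int_0^\infty|\dot M_t|\,dt\le2K\,\EE\int_0^\infty|\dot X_t|\,dt<\infty\qquad\text{and}\qquad\EE[\dot M_t\mid X_t]=0.
\]
By the first property, $M_t$ converges almost surely to some $M_\infty$. By the second, and since $M_s$ is a function of $X_s$,
\[
\EE F(M_t)-\EE F(Y)=\int_0^t\EE\big(\nabla F(M_s),\dot M_s\big)\,ds=0\qquad\text{for all }F\in C_c^1(\R^n),\ t\in[0,\infty].
\]
Hence $M_t\sim\nu$ for every $t\in[0,\infty]$.

Finally, $|T_t(Z)-M_t|\le K|Z-X_t|\to0$, so $T_t(Z)\to M_\infty$ almost surely. The set on which the $K$-Lipschitz maps $T_t$ converge is closed and has full $\gamma$-measure, so it is $\R^n$. The limit $T$ is $e^{-\lambda_\infty/2}$-Lipschitz by Lemma \ref{lem:flow}, and $T(Z)=M_\infty\sim\nu$.
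\end{proof}

\begin{remark}
\label{rem:rates}
Identity \eqref{eq:hess} holds for every smooth model. Under the criterion, it bounds $\dot\lambda_t$ from above by $|Q_t^2C_t^{-1}|_{\mathrm{op}}$, which decays exponentially, and by $2|\nabla v_t(0)|_{\mathrm{op}}$, which is bounded near $t=0$. The positive part of $\dot\lambda$ is therefore always integrable. So either $\dot\lambda$ is integrable, or the Lipschitz constant in the main theorem is $+\infty$ and there is no bound to prove.
\end{remark}

\section{Stochastic interpolants}
\label{sec:SI}

The ingredients of Section \ref{sec:LN} are known in other settings. Identities \eqref{eq:grad} and \eqref{eq:hess} are Tweedie's formulas, as used in \cite{MS,CEP}. The path $(X_t)$ is a \textbf{stochastic interpolant} \cite{ABV} with matrix coefficients. Lemma \ref{lem:v}(ii) says that \eqref{eq:flow} is its \textbf{rectified flow} in the sense of Liu, Gong \& Liu \cite{LGL}, who deduce that such flows preserve marginals from uniqueness for the continuity equation. Differentiating a flow map along an interpolant is the idea behind the training of \textbf{consistency models} \cite{SDCS,BAV}. The step $\EE F(M_t)=\EE F(Y)$ is a pathwise form of the classical duality argument for the continuity equation \cite[Section 8.1]{AGS}.

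What this note adds is the observation that the multiscale Bakry-\'Emery criterion controls both factors in \eqref{eq:key}. It bounds $\nabla T_t$, and it gives the path $(X_t)$ a finite expected length. That one identity then replaces the separate arguments for the transport property and for the passage to the limit.

\end{document}
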